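\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Eigenvalue distribution of nonlinear random matrix models\\ of any depth and any widths}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Gram matrix of the output of a feed-forward network with $L$ random layers, applied to $m$ random data points. We prove that its empirical eigenvalue distribution has a deterministic and universal limit when the widths and the sample size tend to infinity at arbitrary relative speeds. The weights and the data are i.i.d.\ with finite variance. The centered activation functions need only be almost everywhere continuous with at most linear growth, and superlinear growth cannot be allowed under this moment assumption. The limit solves a self-consistent equation. We make it explicit for one layer in every regime, for any depth when the hidden widths are comparable, and for generic growth exponents. This extends a theorem of Benigni and P\'ech\'e, which concerns one layer, proportional dimensions, light tails and analytic activations.
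\end{abstract}

\section{Introduction}

A feed-forward neural network transforms a data matrix $X\in\R^{n_0\times m}$, whose columns are the samples, by the recursion
\begin{equation}\label{eq:net}
Y^{(0)}=X,\qquad Y^{(p)}=f_p\left(\frac{W^{(p)}Y^{(p-1)}}{\sqrt{n_{p-1}}}\right)\in\R^{n_p\times m},\qquad 1\le p\le L .
\end{equation}
Here $W^{(p)}\in\R^{n_p\times n_{p-1}}$ is a matrix of weights and the activation function $f_p$ acts on each entry. If a linear readout is fitted to $Y=Y^{(L)}$ by ridge regression, the training error is expressed through the resolvent of the Gram matrix of $Y$, often called the conjugate kernel. This motivates the study of its empirical eigenvalue distribution (e.e.d.) when the weights and the data are random.

For one layer, Gaussian entries and proportional dimensions, Pennington and Worah \cite{PW17} found a quartic equation for the Stieltjes transform of the limiting e.e.d. Deterministic data were treated in \cite{LLC18}. Benigni and P\'ech\'e \cite{BP21} proved that the quartic equation holds for analytic activations and entries with tails $e^{-\vartheta t^\alpha}$, $\alpha>1$. For several layers, they proved that the limit is the Mar\v cenko--Pastur law when the activation is bounded and its first Hermite coefficient vanishes. The one-layer model was studied further in \cite{Pec19,PS21}. Guionnet and Piccolo \cite{GP25} showed that stable weights of infinite variance lead to different, non-universal limits.

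For deep networks with Gaussian weights and widths proportional to $m$, the limit was identified by Fan and Wang \cite{FW20}. Chouard \cite{Cho23} allowed Lipschitz activations and biases and obtained rates; see also \cite{SCDL23}. Local laws for sample covariance matrices with dependent coordinates are now available as well \cite{FMPW26,MM26}.

Less is known when the dimensions are not proportional. Hu, Lu and Misiakiewicz \cite{HLM24} analyzed one layer with weights and data uniform on spheres, when $n_1$ and $m$ grow like powers of $n_0$. In the same regime, the related kernel matrices $f(X^*X/\sqrt{n_0})$ were studied by Lu and Yau \cite{LY22}, and by Dubova, Lu, McKenna and Yau \cite{DLMY23} for i.i.d.\ entries with all moments finite.

\medskip
The aim of this paper is to remove at once the restrictions on the tails, on the smoothness, on the number of layers and on the relative size of the dimensions. We know of no earlier result under a finite variance assumption alone, even for one layer with proportional dimensions. Nor do we know of one for several layers in which $n_L$ and $m$ outgrow the hidden widths, even for Gaussian entries. New limits appear in this last regime. When the hidden widths are comparable to $n$ and $n_L\asymp m\asymp n^\ell$, the free convolutions of \cite{FW20} combine with an $\ell$-fold \emph{classical} multiplicative convolution. When one hidden width is of the order of the square of another, this description fails too, although the limit still exists and is universal.

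The proof approximates $Y$, entry by entry in $L^2$, by a finite sum of multilinear matrices indexed by trees, and then uses the method of moments. Several ideas come from earlier work. The Hermite expansion goes back to Cheng and Singer \cite{CS13}, and its replacement by multilinear sums is used in \cite{DLMY23}. A tree expansion of networks, based on Taylor series, is developed in \cite{CHS24}. The branching process with squared Hermite coefficients as offspring law appears in \cite{LT22}. Our multilinear matrices are graph matrices in the sense of Ahn, Medarametla and Potechin \cite{AMP}, and Lemma~\ref{lem:cut} is a version of their vertex separator argument. Spectra of particular graph matrices were computed in \cite{CP20}, and minimal cuts play a similar role for random tensor networks \cite{CLPWW24}. The final recursion on cactus graphs follows \cite{BP21}.

\section{Model and results}

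Fix $L\ge1$. The widths $n_0,\dots,n_L$ depend on $m$, limits are taken as $m\to\infty$, and we assume that
\[
n_*:=\min\{n_0,\dots,n_L,m\}\longrightarrow\infty .
\]
The matrices $X,W^{(1)},\dots,W^{(L)}$ are independent. Each has i.i.d.\ entries, whose law does not depend on $m$, and
\begin{equation}\label{eq:ent}
\E X_{11}=\E W^{(p)}_{11}=0,\qquad \E X_{11}^2=\E (W^{(p)}_{11})^2=1 .
\end{equation}
Let $g$ be a standard Gaussian variable and let $(h_k)_{k\ge0}$ be the orthonormal Hermite polynomials. Each $f_p$ is a Borel function, continuous almost everywhere, with $\E f_p(g)=0$ and $\E f_p(g)^2=1$. Thus
\begin{equation}\label{eq:act}
f_p(g)=\sum_{k\ge1}a_{p,k}h_k(g)\quad\text{in }L^2,\qquad\sum_{k\ge1}a_{p,k}^2=1 .
\end{equation}
Finally, we require that the entries of \eqref{eq:net} have the expected mean square:
\begin{equation}\label{eq:ui}
\E\big(Y^{(p)}_{11}\big)^2\longrightarrow1,\qquad 1\le p\le L .
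\end{equation}

\begin{remark}\label{rem:ui}
By Lemma~\ref{lem:approx}, condition \eqref{eq:ui} is automatic in each of the following cases:
\begin{itemize}
\item[(a)] $|f_p(x)|\le C(1+|x|)$ for all $p$;
\item[(b)] the $f_p$ have polynomial growth and the entries have all moments finite.
\end{itemize}
After centering and scaling, case (a) includes the ReLU and the sign function, and case (b) includes the setting of \cite{BP21}. The centering of $f_L$ is immaterial, since it changes $Y$ by a matrix of rank one. Some regularity is necessary: for $\pm1$ entries, $f_1$ is only evaluated on a countable set.
\end{remark}

Let $M$ be either of the matrices $\frac1mYY^*$ and $\frac1{n_L}Y^*Y$. Denote by $N$ its size, by $N'$ the other dimension of $Y$, and by $\mu_m$ its e.e.d. We suppose that the following limits exist:
\begin{equation}\label{eq:scales}
\gamma=\lim\frac N{N'}\in[0,\infty),\qquad
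\kappa_{\mathbf k}=\lim\frac{N}{n_0^{k_0}\cdots n_{L-1}^{k_{L-1}}}\in[0,\infty]\quad\text{for all }\mathbf k\in\mathbb Z_{\ge0}^L .
\end{equation}
This does not restrict the regime: every sequence of dimensions has a subsequence on which \eqref{eq:scales} holds for one of the two choices of $M$. Assumptions \eqref{eq:ent}--\eqref{eq:scales} are in force in the four theorems below.

\begin{theorem}\label{thm:conv}
There is a deterministic probability measure $\mu$, which depends only on the $f_p$ and on the limits \eqref{eq:scales}, such that $\mu_m\to\mu$ weakly in probability. The convergence is almost sure if $L=1$ and $\gamma>0$. It is also almost sure if the $f_p$ are bounded and continuous and $n_*/\log m\to\infty$.
\end{theorem}

For $z<0$, set
\[
G(z)=\int\frac{\D\mu(x)}{x-z},\qquad \tilde G(z)=\gamma G(z)-\frac{1-\gamma}{z},\qquad \Omega(z)=zG(z)\tilde G(z).
\]

\begin{theorem}\label{thm:eq}
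There is a measure $\nu$ on $[0,\infty)$ of mass at most one, which depends only on the $f_p$ and the $\kappa_{\mathbf k}$, such that
\begin{equation}\label{eq:sce}
-1-zG(z)=\int\frac{\Omega(z)}{1-\lambda\,\Omega(z)}\,\D\nu(\lambda)\qquad\text{for all }z<0 .
\end{equation}
This equation characterizes $\mu$ among the probability measures on $[0,\infty)$ with $\gamma\mu((0,\infty))\le1$. If $\nu$ has compact support, so does $\mu$.

When the $f_p$ are polynomials, $\nu$ has compact support and its moments are the finite sums $\tau_1,\tau_2,\dots$ defined in \eqref{eq:mq}. In general, $\nu$ is the vague limit of the measures associated with the normalized truncations of the series \eqref{eq:act}.
\end{theorem}

We now describe $\nu$ in closed form in two situations. In the first one,
\begin{equation}\label{eq:comp}
n_p/n_{p-1}\longrightarrow\gamma_p\in(0,\infty)\qquad\text{for }1\le p\le L-1,
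\end{equation}
which is no condition when $L=1$. Put $\rho_0=\delta_1$. For $1\le p\le L-1$, let $\rho_p$ be the compactly supported law with mean $1$ and free cumulants
\begin{equation}\label{eq:rho}
a_{p,1}^{2r}\,\gamma_p^{\,r-1}\int x^r\,\D\rho_{p-1}(x),\qquad r\ge2 .
\end{equation}
This is the limiting e.e.d.\ of $a_{p,1}^2W^{(p)}\Sigma W^{(p)*}/n_{p-1}+(1-a_{p,1}^2)I$, for a deterministic matrix $\Sigma$ whose e.e.d.\ tends to $\rho_{p-1}$.

\begin{theorem}\label{thm:deep}
Assume \eqref{eq:comp}, and let $\ell\ge1$ be an integer such that
\[
N/n_{L-1}^{\ell-1}\longrightarrow\infty,\qquad N\Big/\binom{n_{L-1}}{\ell}\longrightarrow\kappa\in[0,\infty).
\]
Let $\Lambda$ be the product of $\ell$ independent variables of law $\rho_{L-1}$, and set $\theta_1=\sum_{k\ge\ell}a_{L,k}^2$ and $\theta_2=a_{L,\ell}^2$. Then $\nu=(\theta_1-\theta_2)\delta_0+\E[\theta_2\Lambda\,\delta_{\kappa\theta_2\Lambda}]$, so that
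\begin{equation}\label{eq:explicit}
-1-zG=(\theta_1-\theta_2)\,\Omega+\E\left[\frac{\theta_2\Lambda\,\Omega}{1-\kappa\theta_2\Lambda\,\Omega}\right].
\end{equation}
\end{theorem}

For $L=1$ we have $\Lambda=1$, and \eqref{eq:explicit} is a quartic equation in every regime. If moreover $\ell=1$ and $\kappa=\lim n_1/n_0$, it is the equation of \cite{PW17,BP21}. For $\ell=1$ and any $L$, the theorem extends the law of \cite{FW20}, for i.i.d.\ data, to all weights of finite variance. If $\kappa\theta_2=0$, then $\mu$ is a Mar\v cenko--Pastur law, which recovers the multilayer theorem of \cite{BP21}.

For the second situation, consider the random tree whose root has level $L$ and in which, independently, each vertex of level $p\ge1$ has $k$ children of level $p-1$ with probability $a_{p,k}^2$. To a set of non-root vertices that meets every path from the root to a leaf exactly once, associate the vector $\mathbf k$ counting its vertices at each level. Let $\theta$ be the probability that $\kappa_{\mathbf k}<\infty$ for all such sets.

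\begin{theorem}\label{thm:generic}
If every $\kappa_{\mathbf k}$ is $0$ or $\infty$, then $\nu=\theta\delta_0$. Thus $\mu$ is the Mar\v cenko--Pastur law of shape $\gamma$, dilated by $\theta$.
\end{theorem}

This applies to $n_p\asymp N^{\alpha_p}$, $0\le p<L$, for almost every choice of the exponents. It also gives $\mu=\delta_0$ when \eqref{eq:comp} holds and $N$ outgrows every power of $n_{L-1}$, the only case of \eqref{eq:comp} left out of Theorem~\ref{thm:deep}. Outside these two situations, the obvious extension of \eqref{eq:explicit} can be false; see Remark~\ref{rem:res}.

Our last result shows that the growth condition in Remark~\ref{rem:ui}(a) is sharp.

\begin{proposition}\label{prop:sharp}
Let $L=1$ and $n_0=n_1=m$. Suppose that $f_1$ has polynomial growth and that $|f_1(x)|/|x|\to\infty$ as $|x|\to\infty$. Then there is a symmetric law of variance one such that, when the entries of $X$ and $W^{(1)}$ have this law, the sequence $\E\mu_m$ is not tight.
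\end{proposition}

\begin{remark}
As in \cite{BP21}, the depth is fixed and the hidden activations are centered. We obtain neither rates of convergence nor information on outliers. For general widths we do not have a closed formula for $\nu$.
\end{remark}

Section~\ref{sec:poly} treats a multilinear model associated with polynomial activations and bounded entries. Section~\ref{sec:general} reduces the general case to this model, and proves Theorems~\ref{thm:conv} and~\ref{thm:eq} and Proposition~\ref{prop:sharp}. Section~\ref{sec:layers} proves Theorems~\ref{thm:deep} and~\ref{thm:generic}.

\section{Limiting e.e.d.\ for polynomial activations}\label{sec:poly}

In this section the $f_p$ are polynomials satisfying \eqref{eq:act}, and the entries are bounded.

\subsection{Shapes and gluings}

\begin{definition}
A \emph{shape} is a finite plane rooted tree whose leaves are all at distance $L$ from the root, together with an extra vertex, the \emph{sink}, joined to every leaf. The root has level $L$, its children have level $L-1$, and so on down to the sink, of level $-1$. The root and the sink are the \emph{ends}, and the other vertices are \emph{inner}. A \emph{chain} is a path from the root to the sink along which the level decreases. A \emph{cut} is a set of vertices that meets every chain exactly once.
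\end{definition}

A cut is either a single end or a set of inner vertices, and no two of its vertices are adjacent. Its removal leaves one component for each end that it does not contain, and each vertex of the cut has a neighbor in each of these components. Any set that meets every chain contains a cut: take the sink if it belongs to the set, and otherwise take the elements with no ancestor in the set.

Put $n_{-1}=m$. For a vertex $v$ of level $p$ write $n(v)=n_p$, and for a set $S$ write $n(S)=\prod_{v\in S}n(v)$. For a cut $S$, the limit $\kappa(S)=\lim N/n(S)$ exists by \eqref{eq:scales}. It equals $1$ for one of the ends and $\gamma$ for the other. A shape is \emph{thick} if $\kappa(S)<\infty$ for all its cuts.

If $v$ has level $p(v)\ge1$, let $k(v)$ be its number of children. The coefficient of a shape $T$ is
\[
c_T=\prod_{v:\,p(v)\ge1}\frac{a_{p(v),k(v)}}{\sqrt{k(v)!}} .
\]
We only consider the finitely many shapes with $c_T\neq0$.

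A \emph{labelling} gives each vertex $v$ a label in $\{1,\dots,n(v)\}$. It selects for each edge $e$ an entry $\xi_e$, which is an entry of $W^{(p)}$ if $e$ joins the levels $p\ge1$ and $p-1$, and of $X$ if $e$ contains the sink. A labelling is \emph{injective} if distinct vertices of the same level have distinct labels. Define
\begin{equation}\label{eq:YT}
(Y_T)_{ij}=\prod_{v\text{ inner}}n(v)^{-1/2}\ \sum\ \prod_{e\in T}\xi_e,\qquad \check Y=\sum_{T\text{ thick}}c_TY_T ,
\end{equation}
where the first sum runs over the injective labellings that give the label $i$ to the root and $j$ to the sink. Let $\check M$ be built from $\check Y$ as $M$ is built from $Y$.

\begin{definition}
A \emph{gluing} $\Gamma$ of length $2q$ consists of thick shapes $T_1,\dots,T_{2q}$ and an equivalence relation on their vertices. Identified vertices must have the same level and belong to different shapes. Moreover, the ends of $T_t$ must be $u_{t-1}$ and $u_t$, where the vertices $u_0,u_1,\dots,u_{2q}=u_0$ are alternately roots and sinks.

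We view the $T_t$ as subgraphs of the quotient graph. The \emph{multiplicity} of a vertex or an edge is the number of shapes that contain it. Writing $d(v)$ for the multiplicity of $v$, we set
\begin{equation}\label{eq:w}
w(\Gamma)=N^{q-1}\prod_{v\in\Gamma}n(v)^{1-d(v)/2}.
\end{equation}
The gluing is \emph{covered} if each edge has multiplicity at least two. It is \emph{admissible} if, in addition, $\lim w(\Gamma)>0$. It is \emph{simple} if $u_0,\dots,u_{2q-1}$ are distinct.
\end{definition}

These notions are invariant under cyclic rotation of the shapes. Lemma~\ref{lem:cut} shows that $w(\Gamma)$ has a finite limit for every covered gluing, and we put $\omega(\Gamma)=c_{T_1}\cdots c_{T_{2q}}\lim w(\Gamma)$. Summing over gluings of length $2q$ in which $u_0$ is a root, define
\begin{equation}\label{eq:mq}
\mathfrak m_q=\sum_{\Gamma\text{ admissible}}\omega(\Gamma),\qquad
\tau_q=\sum_{\Gamma\text{ simple and admissible}}\omega(\Gamma).
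\end{equation}
By rotation, the sums are the same if $u_0$ is required to be a sink.

\begin{theorem}\label{thm:poly}
The e.e.d.\ of $\check M$ converges weakly in probability to a compactly supported measure $\mu$ with moments $\mathfrak m_q$. There is a compactly supported measure $\nu$ on $[0,\infty)$ with $\int\lambda^{r-1}\D\nu(\lambda)=\tau_r$ for all $r\ge1$. It depends only on the $f_p$ and the $\kappa_{\mathbf k}$, its mass is $\tau_1=\theta$, and \eqref{eq:sce} holds.
\end{theorem}

\subsection{Convergence of the moments}

In a gluing, call a vertex or an edge of $T_t$ \emph{old} if it belongs to some $T_s$ with $s<t$, and \emph{recurring} if it belongs to some $T_s$ with $s>t$. Let $S_t$ be the set of vertices of $T_t$ that are both old and recurring. If the gluing is covered, then
\begin{equation}\label{eq:path}
\text{every path in $T_t$ from an old vertex to a recurring vertex meets $S_t$.}
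\end{equation}
Indeed, let $v$ be the last old vertex on the path. If the path stops at $v$, then $v$ is recurring. Otherwise the next edge is not old, so it is recurring, and so is $v$.

\begin{lemma}\label{lem:cut}
If $\Gamma$ is covered, then $w(\Gamma)$ has a finite limit. If $\Gamma$ is admissible, then every edge has multiplicity two, $S_t$ is a cut of $T_t$ for $1<t<2q$, and $\lim w(\Gamma)=\prod_{t=2}^{2q-1}\kappa(S_t)^{1/2}$.
\end{lemma}

\begin{proof}
Every vertex $v$ has $d(v)\ge2$ and belongs to exactly $d(v)-2$ of the sets $S_t$. As $S_1$ and $S_{2q}$ are empty,
\[
w(\Gamma)=\prod_{t=2}^{2q-1}\left(\frac{N}{n(S_t)}\right)^{1/2}.
\]
For $1<t<2q$, the end $u_{t-1}$ is old and the end $u_t$ is recurring. By \eqref{eq:path}, $S_t$ contains a cut $C$. Since $T_t$ is thick, $N/n(C)$ has a finite limit. Hence $N/n(S_t)$ has a finite limit, which is zero if $S_t\ne C$.

An edge of multiplicity at least three is both old and recurring in some $T_t$. Its two endpoints then belong to $S_t$, which is therefore not a cut.
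\end{proof}

Insert \eqref{eq:YT} into
\[
\frac1N\Tr\check M^q=\frac1{NN'^q}\sum\check Y_{i_1j_1}\check Y_{i_2j_1}\check Y_{i_2j_2}\cdots\check Y_{i_qj_q}\check Y_{i_1j_q},
\]
and group the terms according to the coincidences between labels. Each group is indexed by a gluing $\Gamma$ and has $(1+o(1))\prod_{v\in\Gamma}n(v)$ terms. The roots have total multiplicity $2q$, as do the sinks, and $NN'=n_Lm$. So the normalizing factors multiply to $N^{q-1}\prod_vn(v)^{-d(v)/2}$, and $\Gamma$ contributes
\[
(1+o(1))\,w(\Gamma)\prod_tc_{T_t}\ \E\prod_t\prod_{e\in T_t}\xi_e
\]
to the mean. The last expectation is bounded. It vanishes unless $\Gamma$ is covered, and it equals one if all edges have multiplicity two. Lemma~\ref{lem:cut} now gives $\E\frac1N\Tr\check M^q\to\mathfrak m_q$.

The variance is expanded in the same way over pairs of gluings $(T_1,\dots,T_{2q})$ and $(T_{2q+1},\dots,T_{4q})$, with further identifications between them. A pair contributes only if the two gluings share an edge and every edge has multiplicity at least two in their union. After a rotation of the first gluing, we may assume that $T_{2q}$ contains a shared edge. Define the sets $S_t$ for the whole sequence $T_1,\dots,T_{4q}$, for which \eqref{eq:path} still holds. The contribution of the pair is at most a constant times
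\[
N^{2q-2}\prod_{t=1}^{4q}n(S_t)^{-1/2}.
\]
As before, $S_t$ contains a cut for each of the $4q-4$ indices $t\notin\{1,2q,2q+1,4q\}$. The shape $T_{2q}$ contains the old vertex $u_{2q-1}$ and a recurring vertex, so $S_{2q}\ne\emptyset$ by \eqref{eq:path}. The variance is therefore $O(n_*^{-1/2})$, and
\begin{equation}\label{eq:momconv}
\frac1N\Tr\check M^q\longrightarrow\mathfrak m_q\quad\text{in probability.}
\end{equation}

\subsection{Weak convergence of the e.e.d.}

Let $\Gamma$ be admissible. Put $C_t=S_t$ for $1<t<2q$, and $C_1=C_{2q}=\{u_0\}$. Let $A_t$ and $B_t$ be the components of $T_t\setminus C_t$ that contain $u_{t-1}$ and $u_t$ respectively. A component is empty when the corresponding end lies in $C_t$. Let $O_t$ be the graph formed by the edges that belong to exactly one of $T_1,\dots,T_t$.

\begin{lemma}\label{lem:step}
No vertex of $A_t$ is recurring, and no vertex of $B_t$ is old. The edges of $T_t$ that touch $A_t$ are exactly the edges of $O_{t-1}$ that touch $A_t$. The graph $O_t$ is obtained from $O_{t-1}$ by deleting these edges and adding the edges of $T_t$ that touch $B_t$.
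\end{lemma}

\begin{proof}
The first assertion is trivial for $t\in\{1,2q\}$, and follows from \eqref{eq:path} otherwise. Each edge of $T_t$ has multiplicity two and touches exactly one of $A_t$ and $B_t$. If it touches $B_t$, it is not old. If it touches $A_t$, it is not recurring, so it belongs to $O_{t-1}$. Conversely, an edge of $O_{t-1}$ that touches $A_t$ must appear once more, and it cannot appear after $T_t$.
\end{proof}

We use this to count admissible gluings. Suppose that $T_1,\dots,T_{t-1}$ have been glued, and choose the shape $T_t$ and its cut $C_t$. The vertices of $B_t$ are new, and the position of $u_{t-1}$ is known. Once a vertex of $A_t$ has been placed, its neighbors in $T_t$ must be matched bijectively with its neighbors in $O_{t-1}$. Starting from $u_{t-1}$, this places all of $A_t\cup C_t$ in a bounded number of ways.

Hence there are at most $C^q$ admissible gluings of length $2q$, for some constant $C$. Together with Lemma~\ref{lem:cut}, this gives $|\mathfrak m_q|+|\tau_q|\le C^q$ for a larger $C$. By \eqref{eq:momconv}, the first assertion of Theorem~\ref{thm:poly} follows.

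\subsection{Derivation of the self-consistent equation}

\begin{lemma}\label{lem:split}
Let $\Gamma$ be admissible, and suppose that $u_a=u_b=u$ with $0\le a<b<2q$. Let $\Gamma'$ be the gluing formed by $T_{a+1},\dots,T_b$, and $\Gamma''$ the gluing formed by the other shapes. Then $\Gamma'$ and $\Gamma''$ are admissible, $u$ is their only common vertex, and
\begin{equation}\label{eq:split}
\omega(\Gamma)=\kappa(\{u\})\,\omega(\Gamma')\,\omega(\Gamma'').
\end{equation}
Conversely, two admissible gluings joined in this way at one end $u$ form a covered gluing that satisfies \eqref{eq:split}.
\end{lemma}

\begin{proof}
By rotation, assume that $a=0$. We prove by induction on $t<2q$ that every vertex $v\ne u_0$ of $O_t$ is joined to $u_t$ by a path in $O_t$ that avoids $u_0$. The graph $O_0$ is empty. For the inductive step, note that $u_0\notin A_t\cup B_t$.

If $v\notin B_t\cup C_t$, then $v$ belongs to $O_{t-1}$ and not to $A_t$. Follow its path towards $u_{t-1}$ until it first meets $A_t\cup C_t$. By Lemma~\ref{lem:step}, this happens at a vertex of $C_t$, and the edges used remain in $O_t$. We may therefore assume that $v\in B_t\cup C_t$. Then either $v=u_t$, or $v$ is joined to $u_t$ through $B_t$. This completes the induction.

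As $u_b=u_0$, no path to $u_b$ avoids $u_0$, so $O_b$ is empty. Thus $\Gamma'$ and $\Gamma''$ have no common edge, and both are covered. If $V$ is the set of their common vertices, \eqref{eq:w} gives
\[
w(\Gamma)=w(\Gamma')\,w(\Gamma'')\,\frac{N}{n(V)} .
\]
The three factors on the right are bounded, since $u\in V$. The left side has a positive limit, so $V=\{u\}$ and both gluings are admissible. The same formula proves the converse.
\end{proof}

Erase the loops of the closed walk $(u_t)$ in an admissible gluing as follows. Remove the part up to the last visit to $u_0$ before time $2q$, keep the next step, remove the part up to the last visit to the vertex just reached, and continue. By Lemma~\ref{lem:split}, this decomposes the gluing uniquely into a simple admissible gluing, of length $2r$ say, and a possibly empty admissible gluing attached at each of its $r$ roots and $r$ sinks. Conversely, all such data can be reassembled. Hence $\mathcal M(x)=\sum_{q\ge1}\mathfrak m_qx^q$ satisfies, for small $x$,
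\begin{equation}\label{eq:gen}
\mathcal M(x)=\sum_{r\ge1}\tau_r\Big[x\big(1+\mathcal M(x)\big)\big(1+\gamma\mathcal M(x)\big)\Big]^r .
\end{equation}

Next we construct $\nu$. Simple gluings correspond to distinct indices $i_1,\dots,i_r$ and distinct indices $j_1,\dots,j_r$, so
\[
\tau_r=\lim N^{r-1}\,\E\big[\check Y_{11}\check Y_{21}\check Y_{22}\cdots\check Y_{rr}\check Y_{1r}\big].
\]
Given $W^{(1)},\dots,W^{(L-1)}$, we have $\check Y_{ij}=\Phi(w_i,x_j)$ for a bounded function $\Phi$, where the $w_i$ are the rows of $W^{(L)}$ and the $x_j$ are the columns of $X$. Let $(\sigma_a)$ be the singular values of the integral operator with kernel $\Phi$ between the $L^2$ spaces of the laws of $x_1$ and $w_1$. The conditional expectation of the product above is $\sum_a\sigma_a^{2r}$. Thus $\tau_r$ is the limit of the moment of order $r-1$ of the positive measure $\E\sum_a\sigma_a^2\delta_{N\sigma_a^2}$. Since $|\tau_r|\le C^r$, these limits are the moments of a compactly supported measure $\nu$ on $[0,\infty)$.

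In a simple gluing, the sets $S_t$ consist of inner vertices, so $\nu$ depends only on the $f_p$ and the $\kappa_{\mathbf k}$. A covered gluing of length two is an isomorphism between $T_1$ and $T_2$, and it has $w=1$. Given $T_1$, it amounts to reordering the children of each vertex. Therefore
\[
\tau_1=\sum_{T\text{ thick}}c_T^2\prod_vk(v)!=\sum_{T\text{ thick}}\prod_va_{p(v),k(v)}^2=\theta .
\]

For $x=1/z$ we have $1+\mathcal M=-zG$ and $1+\gamma\mathcal M=-z\tilde G$. So \eqref{eq:gen} is \eqref{eq:sce} for large $|z|$. Since $\rank\check M\le N'$, we have $\gamma\mu((0,\infty))\le1$. For any $\mu$ with this property and any $z<0$,
\begin{equation}\label{eq:y}
y:=1+zG(z)=\int\frac{x\,\D\mu(x)}{x-z}\in\big[0,\min(1,1/\gamma)\big),\qquad
\Omega(z)=\frac{(1-y)(1-\gamma y)}{z}<0 .
\end{equation}
Both sides of \eqref{eq:sce} are therefore real analytic on $(-\infty,0)$, and they agree there. This proves Theorem~\ref{thm:poly}.\qed

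\section{General activation functions and entries}\label{sec:general}

\subsection{A multilinear approximation of the network}

Fix a large integer $K$. Truncate the entries of $X$ and $W^{(p)}$ at level $K$, then center and normalize them. The resulting matrices $\hat X$ and $\hat W^{(p)}$ have bounded entries, satisfy \eqref{eq:ent}, and converge entrywise in $L^2$ to the original ones as $K\to\infty$. Similarly, let $\hat f_p=\sum_{k\le K}\hat a_{p,k}h_k$ be the truncation of \eqref{eq:act}, normalized so that $\sum_k\hat a_{p,k}^2=1$.

Let $e_k$ be the elementary symmetric polynomial of degree $k$. Define $Z^{(0)}=\hat X$ and
\begin{equation}\label{eq:Z}
Z^{(p)}_{ij}=\sum_{k=1}^K\hat a_{p,k}\sqrt{k!}\;e_k(\zeta_1,\dots,\zeta_{n_{p-1}}),\qquad
\zeta_b=\frac{\hat W^{(p)}_{ib}Z^{(p-1)}_{bj}}{\sqrt{n_{p-1}}} .
\end{equation}
Let $\hat U^{(p)}=\sum_b\zeta_b$ for $i=j=1$, and let $U^{(p)}=(W^{(p)}Y^{(p-1)})_{11}/\sqrt{n_{p-1}}$.

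\begin{lemma}\label{lem:newton}
For fixed $K$ and $1\le p\le L$, the variable $\hat U^{(p)}$ is bounded in every $L^s$, $s<\infty$, and converges in law to $g$. Moreover, $Z^{(p)}_{11}-\hat f_p(\hat U^{(p)})\to0$ in every such $L^s$.
\end{lemma}

\begin{proof}
We also prove by induction that $Z^{(p)}_{11}$ is bounded in every $L^s$, and that $n_p^{-1}\sum_b(Z^{(p)}_{b1})^2\to1$ in probability. Both facts are clear for $p=0$. Assume them for $p-1$, take $i=j=1$, and put $P_r=\sum_b\zeta_b^r$.

Given $Z^{(p-1)}$, the $\zeta_b$ are independent and centered. The Marcinkiewicz--Zygmund inequality shows that $P_1=\hat U^{(p)}$ is bounded in every $L^s$, and Lyapunov's theorem shows that it converges in law to $g$. The variable $P_2$ is bounded in every $L^s$, and it differs from $n_{p-1}^{-1}\sum_b(Z^{(p-1)}_{b1})^2$ by $O(n_{p-1}^{-1/2})$ in $L^2$. Hence $P_2\to1$ in every $L^s$. For $r\ge3$ we have $\|P_r\|_s=O(n_{p-1}^{1-r/2})$. Now use Newton's identity and the Hermite generating function,
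\[
\sum_kt^ke_k=\exp\Big(\sum_{r\ge1}\frac{(-1)^{r-1}t^rP_r}{r}\Big),\qquad
e^{tx-t^2/2}=\sum_k\frac{t^kh_k(x)}{\sqrt{k!}} .
\]
They show that $\sqrt{k!}\,e_k$ is a fixed polynomial in $P_1,\dots,P_k$, which takes the value $h_k(x)$ at $(x,1,0,\dots,0)$. This gives the last assertion of the lemma and the bounds on $Z^{(p)}_{11}$.

Given $Z^{(p-1)}$, the variables $Z^{(p)}_{i1}$ are i.i.d., with second moment
\[
\sum_k\hat a_{p,k}^2\,k!\,e_k\Big(\big((Z^{(p-1)}_{b1})^2/n_{p-1}\big)_b\Big).
\]
The first power sum of these arguments tends to one and the others tend to zero. By Newton's identity, the expression tends to one in probability. Since fourth moments are bounded, Chebyshev's inequality completes the induction.
\end{proof}

\begin{lemma}\label{lem:approx}
Under \eqref{eq:ui}, the quantity $\varepsilon_p(K)=\limsup_m\|Y^{(p)}_{11}-Z^{(p)}_{11}\|_2$ tends to zero as $K\to\infty$, for every $p$. Moreover, \eqref{eq:ui} holds in cases (a) and (b) of Remark~\ref{rem:ui}.
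\end{lemma}

\begin{proof}
The first claim is clear for $p=0$. Suppose that it holds for $p-1$. By orthogonality of the summands,
\[
\|U^{(p)}-\hat U^{(p)}\|_2=\big\|W^{(p)}_{11}Y^{(p-1)}_{11}-\hat W^{(p)}_{11}Z^{(p-1)}_{11}\big\|_2 .
\]
Lemma~\ref{lem:newton} gives $\|Z^{(p-1)}_{11}\|_2\to1$. So the upper limit in $m$ of the last display is at most
\[
\delta(K):=\varepsilon_{p-1}(K)+\|W^{(p)}_{11}-\hat W^{(p)}_{11}\|_2,
\]
which tends to zero as $K\to\infty$. Since $\hat U^{(p)}$ converges in law to $g$ for each $K$, so does $U^{(p)}$. As $f_p$ is continuous almost everywhere, $f_p(U^{(p)})$ converges in law to $f_p(g)$. Condition \eqref{eq:ui} at layer $p$ is thus equivalent to the uniform integrability of $f_p(U^{(p)})^2$, for large $m$.

In case (a), this uniform integrability follows from that of $(U^{(p)})^2$, which holds because $\E(U^{(p)})^2=\E(Y^{(p-1)}_{11})^2\to1$. In case (b), the Marcinkiewicz--Zygmund inequality shows, layer by layer, that $U^{(p)}$ and $Y^{(p)}_{11}$ are bounded in every $L^s$.

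Now let $\varphi$ be bounded and Lipschitz. Uniform integrability gives $\|(f_p-\varphi)(U^{(p)})\|_2\to\|(f_p-\varphi)(g)\|_2$. Together with Lemma~\ref{lem:newton}, this yields
\[
\varepsilon_p(K)\le\|(f_p-\varphi)(g)\|_2+\mathrm{Lip}(\varphi)\,\delta(K)+\|(\varphi-\hat f_p)(g)\|_2 .
\]
Let $K\to\infty$, and then let $\varphi(g)\to f_p(g)$ in $L^2$.
\end{proof}

We use the notation of Section~\ref{sec:poly} for the truncated entries and coefficients. Expanding \eqref{eq:Z} gives $Z^{(L)}=\sum_Tc_TZ_T$. Here $Z_T$ is defined like $Y_T$, except that only children of the same parent are required to have distinct labels.

\begin{lemma}\label{lem:trees}
For every shape $T$, we have $\|(Z_T-Y_T)_{11}\|_2\to0$. If $T$ is not thick, then $\rank Z_T=o(N)$.
\end{lemma}

\begin{proof}
Expand $\E(Z_T-Y_T)_{11}^2$ over pairs of non-injective labellings of two copies of $T$. Group the inner vertices of the two copies into classes with the same level and the same label. In a term with nonzero expectation, the entry selected by the edge from an inner vertex to its parent is also selected by another edge. So every class has at least two elements. The terms with a class of three or more elements contribute $O(1/n_*)$, by the normalization in \eqref{eq:YT}.

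Suppose that all classes have two elements. As the labellings are not injective, some class $\{v,v'\}$ lies within one copy. Choose it of maximal level. The edges from $v$ and $v'$ to their parents must select the same entry, so these parents have the same label. By maximality they are the same vertex. This is impossible, because children of the same parent have distinct labels. The first claim follows.

If $T$ is not thick, it has a cut $S$ of inner vertices with $n(S)=o(N)$. Fix the labels of $S$. No constraint involves both a vertex below $S$ and a vertex in or above $S$. The remaining sum is therefore the product of a function of $i$ and a function of $j$. Hence $\rank Z_T\le n(S)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:conv} and~\ref{thm:eq}}

Let $d$ be the L\'evy distance. For $N\times N'$ matrices $A$ and $B$, let $\mu_A$ and $\mu_B$ be the e.e.d.\ of $AA^*/N'$ and $BB^*/N'$, and let $\|A\|_{\mathrm{av}}^2$ be the average of the squared entries of $A$. By \cite[Theorem A.44 and Corollary A.42]{BS10}, the Kolmogorov distance between $\mu_A$ and $\mu_B$, which dominates $d$, is at most $\rank(A-B)/N$, and
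\[
d(\mu_A,\mu_B)^4\le2\big(\|A\|_{\mathrm{av}}^2+\|B\|_{\mathrm{av}}^2\big)\|A-B\|_{\mathrm{av}}^2 .
\]
Let $\mu^{(K)}$ and $\nu^{(K)}$ be the measures given by Theorem~\ref{thm:poly} for the $\hat f_p$. Compare successively the matrices
\[
Y,\qquad Z^{(L)},\qquad\sum_{T\text{ thick}}c_TZ_T,\qquad\check Y .
\]
The joint law of their $(i,j)$ entries does not depend on $(i,j)$. So Lemmas~\ref{lem:approx} and~\ref{lem:trees} and the Cauchy--Schwarz inequality give
\[
\limsup_m\E\,d(\mu_m,\mu^{(K)})\le\big(2\varepsilon_L(K)\big)^{1/2}.
\]
Thus $(\mu^{(K)})$ is a Cauchy sequence. It converges to a probability measure $\mu$, and $\mu_m\to\mu$ in probability. Like the $\mu^{(K)}$, this measure depends only on the $f_p$ and the limits \eqref{eq:scales}, and it satisfies $\gamma\mu((0,\infty))\le1$.

Let $\nu$ be a vague limit point of $(\nu^{(K)})$. By \eqref{eq:y}, $\Omega(z)<0$. The integrand in \eqref{eq:sce} for $\mu^{(K)}$ therefore converges uniformly in $\lambda\ge0$ to a function that vanishes at infinity, and \eqref{eq:sce} passes to the limit. The function $\Omega$ is continuous and tends to zero at $-\infty$, so its range contains an interval. Hence \eqref{eq:sce} determines the Stieltjes transform of $\nu$ on an interval. The limit point is thus unique, and $\nu^{(K)}\to\nu$ vaguely.

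With $y$ as in \eqref{eq:y}, equation \eqref{eq:sce} reads
\[
y=\int\frac{v}{1+\lambda v}\,\D\nu(\lambda),\qquad v=\frac{(1-y)(1-\gamma y)}{|z|}.
\]
The right side is nonincreasing in $y$ on $[0,\min(1,1/\gamma))$, so the solution in this interval is unique. This characterizes $\mu$. If $\nu$ has compact support, the implicit function theorem shows that $y$ extends to an analytic function of $1/z$ near zero, real on the real axis. By Stieltjes inversion, $\mu$ has compact support. This proves Theorem~\ref{thm:eq}.

\medskip
It remains to prove almost sure convergence. Let $F=\int\varphi\,\D\mu_m$, where $\varphi$ is smooth with compact support. It suffices to show that $\mathbb P(|F-\E F|>\varepsilon)$ is summable in $m$ for every $\varepsilon>0$.

Suppose that $L=1$ and $\gamma>0$. Changing one row of $W^{(1)}$ or one column of $X$ changes $F$ by $O(1/m)$, by the rank inequality. There are $O(m)$ rows and columns, so the bounded differences inequality \cite{McD89} gives a bound $2e^{-cm}$.

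Suppose now that the $f_p$ are bounded and continuous. Let $F_p=\E[F\mid X,W^{(1)},\dots,W^{(p)}]$, which is a function of $Y^{(p)}$, and let $F_{-1}=\E F$. By Mirsky's inequality for singular values, $F_L=F$ is a Lipschitz function of $Y$ for the norm $\|\cdot\|_{\mathrm{av}}$. For deterministic $A$ we have $\E\|W^{(p)}A/\sqrt{n_{p-1}}\|_{\mathrm{av}}^2=\|A\|_{\mathrm{av}}^2$. Also, a bounded continuous function acts uniformly continuously on bounded subsets of $L^2$. By backward induction on $p\ge1$, it follows that $F_p$ is a uniformly continuous function of $Y^{(p)}$ on matrices with entries bounded by $\sup|f_p|$, with a modulus independent of $m$.

Consequently, changing a proportion $\delta$ of the rows of $W^{(p)}$ changes $F_p$ by at most $\eta(\delta)$, where $\eta(\delta)\to0$ as $\delta\to0$. The same holds for $F_0$ and the columns of $X$, since each of them affects only one column of $Y^{(1)}$. Condition on the earlier layers, and apply the bounded differences inequality to the Hamming distance from the sets where $F_p$ is at most, or at least, its median. This shows that $F_p$ is within $\eta(\delta)$ of its conditional median, except with probability $Ce^{-c\delta^2n_*}$. As $F$ is bounded, $|F_p-F_{p-1}|\le2\eta(\delta)+o(1)$ outside the same event. These probabilities are summable when $n_*/\log m\to\infty$. This proves Theorem~\ref{thm:conv}.\qed

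\subsection{Proof of Proposition~\ref{prop:sharp}}

Write $W=W^{(1)}$. We choose integers $m_1\ge16$ and $m_{s+1}\ge m_s^3$ inductively, and put $b_s=2^{-s}\sqrt{m_s}$. The entries are symmetric. Their modulus is $b_s$ with probability $1/m_s$ for each $s\ge1$, and is $b_0$ otherwise. Since $\sum_sb_s^2/m_s=1/3$, we can choose $b_0\le1$ so that the variance is one.

Take $m=m_s$ with $s\to\infty$. With probability tending to one, no entry exceeds $b_s$ in modulus. Call an entry of modulus $b_s$ \emph{large}. Let $\mathcal I$ be the set of indices $a$ with the following two properties. Column $a$ of $W$ has exactly one large entry $W_{i_aa}$, and it is the only large entry in its row. Row $a$ of $X$ has exactly one large entry $X_{aj_a}$, and it is the only large entry in its column. Then $\E|\mathcal I|\sim e^{-4}m$.

Condition on the positions of the large entries and on the absence of larger ones. The entries remain independent and symmetric, and those that are not large have modulus at most $b_{s-1}$ and variance at most one. Consider the submatrix of $Y/\sqrt m$ with rows $i_a$ and columns $j_a$, for $a\in\mathcal I$.

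For $a\ne a'$, the variable $(WX)_{i_aj_{a'}}/\sqrt m$ is a sum of independent symmetric terms. Two of them are bounded by $b_{s-1}$ and the others by $b_{s-1}^2/\sqrt m$. Hence $\E Y_{i_aj_{a'}}^2\le D_s^2$, where $D_s\ge1$ depends only on $f_1$ and $b_{s-1}$. The off-diagonal part of the submatrix thus has on average at most $m/s^2$ singular values larger than $sD_s$.

On the diagonal, $(WX)_{i_aj_a}/\sqrt m=\pm4^{-s}\sqrt m+R_a$ with $\E R_a^2\le1$. Choose $m_s$ so large that $4^{-s}\sqrt{m_s}\ge s$ and that $|f_1(x)|\ge2sD_s\sqrt{m_s}$ whenever $|x|\ge4^{-s}\sqrt{m_s}/2$. Each diagonal entry of the submatrix then has modulus at least $2sD_s$, with probability at least $1-4/s^2$. By Weyl's inequalities and interlacing, $\E\mu_{m_s}([s^2,\infty))\ge e^{-4}-o(1)$.\qed

\section{Propagation of the spectrum through the layers}\label{sec:layers}

\subsection{Generic widths: proof of Theorem~\ref{thm:generic}}

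First let the $f_p$ be polynomials. In a simple admissible gluing of length at least four, $S_2$ is a cut of inner vertices with $0<\kappa(S_2)<\infty$. By assumption there is no such cut. So $\tau_r=0$ for $r\ge2$, and $\nu=\theta\delta_0$. In general, the law of the random tree built from the $\hat a_{p,k}$ converges in total variation as $K\to\infty$, so the identity passes to the limit. For $\nu=\theta\delta_0$, equation \eqref{eq:sce} is the Mar\v cenko--Pastur equation.\qed

\subsection{Comparable hidden widths: proof of Theorem~\ref{thm:deep}}

The laws $\rho_p$ built from the $\hat a_{p,1}$ have uniformly bounded supports, and their moments converge as $K\to\infty$. It is therefore enough to treat polynomial activations. We argue by induction on $L$, and put $n=n_{L-1}$.

Call \emph{branch} of a shape the subtree formed by a child of the root and its descendants, without the sink. A cut $S$ of inner vertices meets every branch, and $n(S)\asymp n^{|S|}$. So a shape is thick exactly when it has at least $\ell$ branches, which gives $\tau_1=\theta_1$. We have to prove that
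\begin{equation}\label{eq:tau}
\tau_r=\theta_2^r\,\kappa^{r-1}\left(\int x^r\,\D\rho_{L-1}(x)\right)^{\ell},\qquad r\ge2 .
\end{equation}

Let $\Gamma$ be simple and admissible, of length $2r\ge4$. For $1<t<2r$, the cut $S_t$ consists of inner vertices and $\kappa(S_t)>0$. Hence $|S_t|=\ell$, the shape $T_t$ has exactly $\ell$ branches, and each of them contains one vertex of $S_t$. By rotation, $T_1$ and $T_{2r}$ also have $\ell$ branches.

We claim that the inner vertices of $\Gamma$ can be colored with $\ell$ colors so that each $T_t$ has exactly one branch of each color. Color the branches of $T_1$ in their order, and suppose that $T_1,\dots,T_{t-1}$ have been colored. By Lemma~\ref{lem:step}, the old vertices of a branch of $T_t$ are those in $A_t\cup C_t$. They form a nonempty subtree whose edges are old, so they all have the same color. Give this color to the whole branch. The end $u_{t-1}$ belongs only to $T_{t-1}$ and $T_t$, so it has the same neighbors in both. All $\ell$ colors occur among these neighbors. The $\ell$ branches of $T_t$ therefore receive different colors, which proves the claim.

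Call \emph{strand} the union of the branches of one color, together with the sinks. If $L=1$, a strand has a single inner vertex, of multiplicity $2r$. If $L\ge2$, a strand is a covered gluing of depth $L-1$ and length $2r$ with distinct sinks.

Conversely, take any $\ell$ strands $\Gamma_1,\dots,\Gamma_\ell$ of this kind, and choose the order of their branches in each of $T_2,\dots,T_{2r}$. There are $(\ell!)^{2r-1}$ such choices. Identifying the sinks of the strands and adding the roots gives a simple covered gluing $\Gamma$. Each simple admissible gluing is obtained exactly once. Let $w'$ and $\omega'$ denote the weights at depth $L-1$, computed with $n$ in place of $N$. Then
\[
w(\Gamma)=\Big(\frac N{n^\ell}\Big)^{r-1}\prod_{b=1}^\ell w'(\Gamma_b),
\]
and each of the $2r$ shapes of $\Gamma$ has an additional coefficient $a_{L,\ell}/\sqrt{\ell!}$ from its root. Writing $\beta_r$ for the sum of $\omega'$ over all strands, we obtain
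\[
\tau_r=(\ell!)^{2r-1}\Big(\frac{\theta_2}{\ell!}\Big)^{r}\Big(\frac{\kappa}{\ell!}\Big)^{r-1}\beta_r^\ell=\theta_2^r\,\kappa^{r-1}\beta_r^\ell .
\]

If $L=1$, then $\beta_r=n^{r-1}n^{1-r}=1$, as required. If $L\ge2$, apply Section~\ref{sec:poly} to the first $L-1$ layers, with $N=n$ and a sample size much larger than $n$. In this model $\gamma=0$ and all shapes are thick. By Lemma~\ref{lem:split}, its admissible gluings have distinct sinks, so $\beta_r$ is its moment $\mathfrak m_r$. By the induction hypothesis, with $\ell=1$ and $\kappa=\gamma_{L-1}$, its coefficients $\tau_1,\tau_2,\dots$ are the free cumulants of $\rho_{L-1}$ prescribed in \eqref{eq:rho}. For $\gamma=0$, equation \eqref{eq:gen} is the relation between moments and free cumulants \cite{NS06}. Hence $\beta_r=\int x^r\,\D\rho_{L-1}(x)$. This proves \eqref{eq:tau}, and the theorem follows since $\E\Lambda=1$.\qed

\begin{remark}\label{rem:res}
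Without \eqref{eq:comp}, the spectrum of the last hidden layer does not propagate by the rule \eqref{eq:tau}. Take $L=2$ and $f_1=f_2=h_2$, and suppose that $n_1/\binom{n_0}{2}\to\gamma_1$ and $N/\binom{n_1}{2}\to\kappa$, with both limits in $(0,\infty)$. There is a single shape. It is thick, it has four leaves, and its coefficient is $2^{-3/2}$.

For $m\gg n_1$, Theorem~\ref{thm:deep} shows that the limiting e.e.d.\ of $\frac1mY^{(1)}Y^{(1)*}$ is the Mar\v cenko--Pastur law of shape $\gamma_1$. Using this law for $\rho_1$ in \eqref{eq:tau} would give $\tau_2=\kappa(1+\gamma_1)^2$. By the computation above, this is exactly the contribution of the gluings made of two strands.

There are other admissible gluings, however. Let the four leaves be common to all four shapes. Identify the tree of $T_4$ with that of $T_1$, and the tree of $T_3$ with that of $T_2$, and let $T_1$ and $T_2$ group the leaves into different pairs. There are $16\cdot8\cdot8$ such gluings, each of weight $2^{-6}\lim N/n_0^4=2^{-9}\kappa\gamma_1^2$. As all weights are positive,
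\[
\tau_2\ge\kappa(1+\gamma_1)^2+2\kappa\gamma_1^2 .
\]
Theorems~\ref{thm:conv} and~\ref{thm:eq} still apply in this regime, and the limit is universal, but it is not given by \eqref{eq:explicit}.
\end{remark}

\end{document}
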